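\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\def\B{\mathcal B}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\d{\mathrm d}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\NN{\mathcal N}
\def\O{\mathcal O}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\U{\mathcal U}
\def\Z{\mathbb Z}
\def\ltwo{\mathsf L^2}
\def\linf{\mathsf L^\infty}
\def\e{\mathop{\mathrm e}\nolimits}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Absence of embedded surface bands for the Laplacian in a half-space with a
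periodic boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Laplacian in a half-space of any dimension with a bounded Robin
coefficient whose group of periods is a lattice. We show that almost no Floquet fiber
has embedded eigenvalues, and that in the half-plane all the fibers together have only
finitely many. As a consequence, we determine the range of the wave operators, we prove
asymptotic completeness above a sharp energy which depends only on the lattice, and we
characterize the coefficients without surface states.
\end{abstract}

\section{Introduction}\label{sec_intro}

In this paper we determine the surface states of the Laplacian in a half-space with a
periodic boundary condition. These states are the obstruction to asymptotic
completeness. They are built from eigenvalues of the Floquet fibers, and a priori they
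are of two kinds. Those coming from discrete eigenvalues are governed by the min-max
principle. Those coming from bands of embedded eigenvalues escape variational methods,
and could occur at any energy. Our main result is that the second kind does not exist,
provided that the Floquet decomposition is taken with respect to all the periods. We
make no assumption of smallness, sign, smoothness or genericity.

Let us first describe the model and what is known about it. The operator $H^V$ is the
Laplacian on $\R^d\times\R_+$, $d\ge1$, with the boundary condition
$\partial_\nu\varphi+V\varphi=0$, where $V\in\linf(\R^d;\R)$ is periodic. It is the
direct integral of operators $H^V_k$, with $k$ in the Brillouin zone $\B$, and the
continuous spectrum of $H^V_k$ is $[|k|^2,\infty)$. R.~L.~Frank and R.~G.~Shterenberg
\cite{Fra03,Fra06,FS04} proved that the wave operators $W_\pm$ for the pair
$\{H^0,H^V\}$ exist, that they are unitary if $V\ge0$, and that in general their
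cokernel is generated by the eigenfunctions of the fibers, embedded or not. For $d=1$,
S.~Richard and R.~Tiedra de Aldecoa \cite{RT17} showed that the eigenvalues of $H^V_k$
lie within distance $\|V\|_\infty^2$ to the left of the infinitely many thresholds, and
they expanded the resolvent at these points. Their goal was a topological relation
between the projection on the surface states and the scattering operator. For related
results on discrete models, see \cite{APRR24,NPR25,NRT22,SB16}.

For other partially periodic operators, embedded eigenvalues of the fibers are also a
main difficulty, and the existing theory allows for them rather than excludes them
\cite{BDKMY26,DS78,FK04}. In optics and acoustics they are called bound states in the
continuum, or Rayleigh-Bloch waves above the cut-off. There, computations and
perturbation arguments indicate that for a singly periodic structure they occur only at
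isolated quasi-momenta, see for example \cite{BP22,HZSJS16,YL26}. We do not know of an
earlier proof of this property for all non-constant coefficients of a continuous model.

We now state our results, assuming that $\B$ is the Brillouin zone of the full group of
periods of $V$. In Theorem \ref{thm_embedded} we show that, for all $k$ outside a set
of Hausdorff dimension at most $d-1$, the operator $H^V_k$ has no embedded eigenvalue,
no resonance at an embedded threshold, and no multiple eigenvalue. If $d=1$, these
phenomena occur only at finitely many pairs $(k,\lambda)$. It follows that the
projection on the surface states is given by
$$
1-W_\pm W_\pm^*=\G^{-1}\left(\int_\B^\oplus E^V_k\big((-\infty,|k|^2)\big)\,\d k\right)\G,
$$
where $\G$ is the Gelfand transform and $E^V_k$ the spectral measure of $H^V_k$ (see
Theorem \ref{thm_wave}). In particular, the surface states have finite density, and the
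wave operators are complete above the energy $\max_{k\in\B}|k|^2$, however large $V$
is. For $d=1$ and $V$ of minimal period $2\pi$, this energy is $1/4$. We also obtain a
necessary and sufficient condition for the unitarity of $W_\pm$. The dimension $d-1$
and the value of the cut-off energy are both optimal. Note the contrast with a constant
$V<0$, for which every fiber has infinitely many embedded eigenvalues and surface
states exist at all high energies.

Section \ref{sec_variety} contains the core of the proof. An embedded eigenfunction has
a vanishing Fourier coefficient on the boundary. If this happened along a band, then it
would persist under analytic continuation to the infinitely-sheeted covering of the
$(k,\lambda)$-space on which all the roots $\sqrt{(k+n)^2-\lambda}$ are single-valued.
Using a minimum principle, we show that the continued band reaches a region where $V$
is a small perturbation. In this region we can change the signs of almost all the
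roots, one at a time, and an exact formula for the effect of one such change shows that
no Fourier coefficient vanishes identically. The use of large complex quasi-momenta
goes back to Thomas \cite{Tho73}. The strategy of following an arbitrary component of a
dispersion relation up to the perturbative region comes from the study of the Bloch
variety of $-\Delta+V$, whose irreducibility was proved by Kn\"orrer and Trubowitz
\cite{KT90} for $d=2$ and recently by Liu \cite{Liu26} for all $d$. Kuchment and
Vainberg \cite{KV00} used a continuation along Fermi varieties to exclude embedded
eigenvalues in a different problem. These works concern subsets of an affine space, and
we do not use their results.

Two questions are left aside. We identify the projection which enters the topological
relation proposed in \cite{RT17}, but we do not study the scattering side of this
relation. Also, our proof uses in an essential way that the interaction is supported by
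one hyperplane, since this is what makes Lemma \ref{lem_basic}(c) valid on all sheets.
We do not know if the results extend to potentials supported in a slab.

\section{The periodic Robin Laplacian}\label{sec_model}

In this section, we fix the notations and we reduce the eigenvalue problem for the
fibers to an equation on the boundary.

Let $\Gamma\subset\R^d$ be a lattice of rank $d$, let
$\Lambda:=\{n\in\R^d\mid n\cdot\Gamma\subset2\pi\Z\}$ be the dual lattice, and let
$$
\B:=\big\{k\in\R^d\mid|k|\le|k+n|\hbox{ for all }n\in\Lambda\big\}
$$
be the Brillouin zone. The elements of $\Lambda$ are called \emph{sites}. We equip
$\T:=\R^d/\Gamma$ with its normalized measure, and we identify $\ltwo(\T)$ with
$\ell^2(\Lambda)$ by Fourier series. The canonical basis is denoted by
$\{\delta_n\}_{n\in\Lambda}$. A function $V\in\linf(\T;\R)$ with Fourier coefficients
$V_n$ acts in $\ell^2(\Lambda)$ by the matrix $(V_{n-m})$, and we set
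$$
S:=\big\{n\in\Lambda\setminus\{0\}\mid V_n\ne0\big\}
\quad\hbox{and}\quad M:=\max\big\{1,\|V\|_\infty^2\big\}.
$$
Since $V$ is real, one has $S=-S$.

\begin{Assumption}\label{ass}
The function $V$ belongs to $\linf(\T;\R)$ and all its periods belong to $\Gamma$.
Equivalently, $S$ generates the group $\Lambda$.
\end{Assumption}

For $d=1$ and $\Gamma=2\pi\Z$, this means that $V$ has minimal period $2\pi$. Every
non-constant bounded periodic function can be reduced to Assumption \ref{ass}, see
Remark \ref{rem_general}.

\subsection{Fibers of $\boldsymbol{H^V}$}

The self-adjoint operator $H^V$ in $\ltwo(\R^d\times\R_+)$ is defined by the closed
semibounded form
$$
\varphi\mapsto\int_{\R^d\times\R_+}|\nabla\varphi|^2+\int_{\R^d}V\,|\varphi(\,\cdot\,,0)|^2
$$
on the first Sobolev space. As in \cite{Fra03,Fra06}, the Gelfand transform $\G$ gives
$\G H^V\G^{-1}=\int_\B^\oplus H^V_k\,\d k$, where $H^V_k$ acts in
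$\ltwo\big(\R_+;\ell^2(\Lambda)\big)$ and is defined by the form
\begin{equation}\label{eq_form}
\varphi\mapsto\sum_{n\in\Lambda}\int_0^\infty
\big(|\varphi_n'(x)|^2+|k+n|^2|\varphi_n(x)|^2\big)\,\d x
+\langle\gamma\varphi,V\gamma\varphi\rangle,\qquad\gamma\varphi:=\varphi(0).
\end{equation}
We write $E^V$ and $E^V_k$ for the spectral measures of $H^V$ and $H^V_k$. The spectrum
of $H^0_k$ is $[|k|^2,\infty)$ and is absolutely continuous, and the numbers $|k+n|^2$
are its \emph{thresholds}.

\subsection{Reduction to the boundary}

For $a,b\in\C^d$, we denote by $a\cdot b$ the bilinear product and by $|a|$ the
Hermitian norm, and we write $a^2:=a\cdot a$. For $(k,\lambda)\in\C^d\times\C$ and
$n\in\Lambda$, we set
$$
q_n(k,\lambda):=(k+n)^2-\lambda\quad\hbox{and}\quad\ell_n(k):=n\cdot(n+2k).
$$
These functions satisfy
\begin{equation}\label{eq_ell}
q_{m+n}(k,\lambda)-q_m(k,\lambda)=\ell_n(k+m)
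\quad\hbox{and}\quad|\ell_n(k)-\ell_n(k')|\le2\,|n|\,|k-k'|.
\end{equation}
For $k\in\B$ and $\im\lambda\ge0$, let $\mu_n(k,\lambda)$ be the square root of
$q_n(k,\lambda)$ with $\re\mu_n\ge0$ and $\im\mu_n\le0$, and let
$$
A(k,\lambda):=\diag\big(\mu_n(k,\lambda)\big)+V
\quad\hbox{on the domain}\quad
\mathcal D:=\Big\{f\in\ell^2(\Lambda)\mid\sum_n|n|^2|f_n|^2<\infty\Big\}.
$$
The difference $A(k,\lambda)-\diag(|n|)$ is bounded and norm continuous in
$(k,\lambda)$. So, $A(k,\lambda)$ has compact resolvent, and it has a bounded inverse
as soon as it is injective.

\begin{Lemma}\label{lem_kernel}
Let $k\in\B$ and $\lambda\in\R$.
\begin{enumerate}
\item[(a)] If $f\in\ker A(k,\lambda)$, then $f_n=0$ for all $n$ with $|k+n|^2<\lambda$.
\item[(b)] The map $\gamma$ is a bijection from $\ker(H^V_k-\lambda)$ onto the space of
$f\in\ker A(k,\lambda)$ such that $f_n=0$ for all $n$ with $|k+n|^2=\lambda$.
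\end{enumerate}
\end{Lemma}

\begin{proof}
Claim (a) follows from the equality
$\im\langle f,A(k,\lambda)f\rangle=-\sum_{|k+n|^2<\lambda}|\mu_n||f_n|^2$. For (b), a
vector $\varphi$ in the form domain belongs to $\ker(H^V_k-\lambda)$ if and only if
$\varphi_n''=q_n\varphi_n$ and $\varphi_n'(0)=(Vf)_n$ for all $n$, with
$f:=\gamma\varphi$. The first equation means that $\varphi_n(x)=f_n\e^{-\mu_nx}$, with
$f_n=0$ if $q_n\le0$. The second one then means that $f\in\mathcal D$ and
$A(k,\lambda)f=0$. Conversely, each such $f$ defines in this way a vector of the form
domain.
\end{proof}

We say that $H^V_k$ has a \emph{resonance} at the threshold $\lambda$ if there are
$f\in\ker A(k,\lambda)$ and $n\in\Lambda$ with $|k+n|^2=\lambda$ and $f_n\ne0$. The
corresponding solution $(f_n\e^{-\mu_nx})_{n\in\Lambda}$ is bounded but not square
integrable.

\section{Analysis of the dispersion variety}\label{sec_variety}

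In this section, we continue $A(k,\lambda)$ to all determinations of the roots $\mu_n$,
and we show that elements of its kernel with a vanishing Fourier coefficient occur only
in codimension at least two. We use standard facts on analytic sets, for which we refer
to \cite{Chi89,GR84}.

\subsection{The variety and a minimum principle}

Let $X$ be the set of triples $p=(k,\lambda,\mu)\in\C^d\times\C\times\C^\Lambda$ such
that $\mu_n^2=q_n(k,\lambda)$ for all $n$ and $\re\mu_n>0$ for all but finitely many
$n$. We set $\pi(p):=(k,\lambda)$, and we regard functions of $(k,\lambda)$ as
functions on $X$. Given an open ball $U\subset\C^{d+1}$ and a finite set
$I\subset\Lambda$ such that $\re q_n>0$ on $U$ for all $n\notin I$, we define
$$
X_{U,I}:=\big\{p\in\pi^{-1}(U)\mid\re\mu_n>0\hbox{ for all }n\notin I\big\}.
$$
We identify $X_{U,I}$ with the analytic subset of $U\times\C^I$ given by the equations
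$\mu_n^2=q_n$, $n\in I$. If $U\subset U'$ and $I\subset I'$, then $X_{U,I}$ is open in
$X_{U',I'}$, and it is closed in $X_{U,I'}$. Since $X$ is the union of an increasing
sequence of such sets, it is a reduced complex space with countable topology. The
fibers of $\pi$ are discrete.

For $p\in X$, we set $A(p):=\diag(\mu_n)+V$ on $\mathcal D$. The \emph{dispersion
variety} $\Sigma$ and its subsets $\Sigma_j$, $j\in\Lambda$, are defined by
$$
\Sigma:=\big\{p\in X\mid\ker A(p)\ne\{0\}\big\},\qquad
\Sigma_j:=\big\{p\in X\mid\hbox{$\ker A(p)$ contains some $f\ne0$ with $f_j=0$}\big\}.
$$
The operators of the previous section are recovered by means of the continuous map
$$
\iota:\B\times\R\to X,\quad
\iota(k,\lambda):=\big(k,\lambda,(\mu_n(k,\lambda))_{n\in\Lambda}\big).
$$
Finally, we say that a site $n$ is \emph{active} at $p$ if $|q_n(k,\lambda)|\le M$.
Since $|q_n|\to\infty$ locally uniformly as $|n|\to\infty$, each point $p$ has a
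neighbourhood in which only sites active at $p$ can be active.

\begin{Lemma}\label{lem_basic}
\begin{enumerate}
\item[(a)] A connected set $F\subset X$ with $\pi(F)$ bounded is relatively compact.
\item[(b)] The sets $\Sigma$ and $\Sigma_j$ are closed analytic subsets of $X$.
\item[(c)] Every point of $\Sigma$ has at least one active site.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $U$ be a ball containing the closure of $\pi(F)$. The sets $X_{U,I}$ are open
and closed in $\pi^{-1}(U)$ and they cover it. So one of them contains $F$, and the
claim follows because $\pi:X_{U,I}\to U$ is proper.

(b) Given $U$, choose $I\ni j$ so large that $|q_n|\ge4M$ on $U$ for $n\notin I$. On
$X_{U,I}$, the equations $(A(p)f)_n=0$ with $n\notin I$ can be solved for
$(f_n)_{n\notin I}$ by a Neumann series. The remaining equations form a finite square
system for $(f_n)_{n\in I}$, whose matrix is holomorphic in $p$. Then $\Sigma$ is
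defined by the determinant of this matrix, and $\Sigma_j$ by the maximal minors of the
matrix without its column $j$.

(c) If $A(p)f=0$, then $\min_n|\mu_n|\,\|f\|\le\|Vf\|\le\sqrt M\,\|f\|$.
\end{proof}

\begin{Lemma}\label{lem_min}
Let $Y\subset X$ be a closed analytic set without isolated points, and let $h$ be an
entire function of $(k,\lambda)$. Then, $\pi(F)$ is unbounded for each connected
component $F$ of $Y\cap\{\re h<0\}$.
\end{Lemma}

\begin{proof}
The set $F$ is open in $Y$, and $\re h=0$ on $\overline F\setminus F$. Suppose that
$\pi(F)$ is bounded. Then $\overline F$ is compact, and the minimum of $\re h$ on
$\overline F$ is attained at some $p\in F$. Let $Y'$ be an irreducible component of $Y$
through $p$. By the maximum principle, $h$ is constant on $Y'$. As $Y'$ is connected,
it is contained in $F$, and so it is compact. Therefore $k$ and $\lambda$ are constant
on $Y'$. This is impossible, since $\dim Y'\ge1$ and the fibers of $\pi$ are discrete.
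\end{proof}

\begin{Corollary}\label{cor_discrete}
For each $k\in\B$, the set of $\lambda\in\R$ with $\ker A(k,\lambda)\ne\{0\}$ has no
finite accumulation point.
\end{Corollary}

\begin{proof}
Otherwise, the part of $\Sigma$ lying over $k$ has an irreducible component $Y$ of
positive dimension. Lemma \ref{lem_basic}(c) gives $|\im\lambda|\le M$ and
$\re\lambda\ge-M$ on $Y$. This contradicts Lemma \ref{lem_min} with $h=\lambda-c$ and
$c>0$ large.
\end{proof}

\subsection{Continuation to the non-resonant region}

We define the \emph{non-resonant region} as the open set
$$
\Omega:=\big\{k\in\C^d\mid|\ell_n(k)|>100M\hbox{ for all }n\in\Lambda\setminus\{0\}\big\}.
$$
In order to reach it, we increase the imaginary part of $k$ in $d$ successive rational
directions. The difficulty is that the active sites could escape to infinity along the
way, and we prevent this with Lemma \ref{lem_min}.

\begin{Proposition}\label{prop_reach}
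Let $Z\subset\Sigma$ be an irreducible closed analytic set with $\dim Z\ge d$ which
contains a point with $k\in\R^d$. Then, $Z$ contains a point $(k,\lambda,\mu)$ having
an active site $m$ such that $k+m\in\Omega$.
\end{Proposition}

\begin{proof}
(i) Let $b_1,\dots,b_d$ be a basis of $\Lambda$. For $0\le r\le d$, let $\Lambda_r$ be
the group generated by $b_{r+1},\dots,b_d$, and let $P_r$ be the orthogonal projection
on its real span, extended linearly to $\C^d$. We prove by induction on $r$ the
following statement:
\begin{quote}
$(\mathrm H_r)$ There is $C_r>0$ such that, for all $T$ large enough, some point of $Z$
has an active site $m$ for which $\kappa:=k+m$ satisfies
$$
P_r\kappa\in\R^d,\qquad|P_r\kappa|\le C_r\ln T,\qquad
|\ell_n(\kappa)|\ge T|n|\quad\hbox{for all }n\in\Lambda\setminus\Lambda_r.
$$
\end{quote}
The statement $(\mathrm H_0)$ holds by assumption and by Lemma \ref{lem_basic}(c), and
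$(\mathrm H_d)$ implies the proposition.

So, assume $(\mathrm H_r)$ for some $r<d$, and apply it with $T^4$ in place of $T$.
This gives a point $p_0\in Z$ with quasi-momentum $k_0$, an active site $m_0$, and
vectors $\kappa_0:=k_0+m_0$ and $a:=P_r\kappa_0\in\R^d$ with $|a|=\O(\ln T)$. Here and
below, $T$ is large and the implicit constants depend only on $C_r$, $M$ and the basis.
By \eqref{eq_ell}, one has
\begin{equation}\label{eq_sep}
|\ell_n(\kappa)|\ge\tfrac12T^4|n|>2M
\quad\hbox{if $n\in\Lambda\setminus\Lambda_r$ and $|\kappa-\kappa_0|\le\tfrac14T^4$.}
\end{equation}
We also note that $m$ and $m+n$ cannot both be active if $|\ell_n(k+m)|>2M$.

Let $\omega$ be the vector in the real span of $\Lambda_r$ which is orthogonal to
$\Lambda_{r+1}$ and satisfies $\omega\cdot b_{r+1}=1$. Then $|\omega\cdot n|\ge1$ for
$n\in\Lambda_r\setminus\Lambda_{r+1}$. Let $Y$ be the set of points of $Z$ such that
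$k=k_0+z\omega$ for some $z=\alpha+i\beta\in\C$. We view
$z=\omega\cdot(k-k_0)/|\omega|^2$ as an entire function of $k$. The set $Y$ is defined
in $Z$ by $d-1$ equations, and so it has no isolated points.

(ii) For an entire function $h$, a number $\beta_0>0$ and a set $\NN\subset\Lambda$, we
define
$$
F(h,\beta_0,\NN):=\big\{p\in Y\mid\re h<0,~|\beta|\le\beta_0,
\hbox{ and some site of $\NN$ is active}\big\}.
$$
Suppose that this set $F$ is not empty, that $\pi(F)$ is bounded, and that no point of
$F$ has an active site outside $\NN$. We claim that $F$ contains a point with
$|\beta|=\beta_0$. Indeed, $F$ is closed in $Y\cap\{\re h<0\}$. Near a point of $F$ no
site outside $\NN$ is active, and thus some site of $\NN$ is active by Lemma
\ref{lem_basic}(c). Hence, if $|\beta|<\beta_0$ on $F$, then $F$ is also open in $Y$.
It then contains a connected component of $Y\cap\{\re h<0\}$, in contradiction with
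Lemma \ref{lem_min}.

(iii) We first move $z$ away from the real axis. Set
$\lambda':=\lambda-(\kappa_0-a)^2$. Since $\kappa_0-a$ is orthogonal to $\Lambda_r$,
one has on $Y$
$$
q_{m_0+n}=(a+n+z\omega)^2-\lambda',\quad n\in\Lambda_r.
$$
We apply (ii) to $F:=F(h,2M,m_0+\Lambda_r)$ with $h:=\lambda'+z^2-|a|^2-2M$. At $p_0$
one has $z=0$ and $\re\lambda'\le|a|^2+M$, and so $p_0\in F$. If $m_0+n$, with
$n\in\Lambda_r$, is active at a point of $F$, then
$\re\lambda'\ge|a+n+\alpha\omega|^2-\beta^2|\omega|^2-M$. Thus the inequality $\re h<0$
gives
$$
|a+n+\alpha\omega|^2+\alpha^2<|a|^2+3M+4M^2\big(1+|\omega|^2\big),
$$
and hence $|z|+|n|=\O(\ln T)$. It follows that $\pi(F)$ is bounded. Moreover,
\eqref{eq_sep} with $\kappa=\kappa_0+z\omega+n$ shows that no site outside
$m_0+\Lambda_r$ is active. Therefore, there is a point $p_1\in Y$ with
$z=\alpha_1\pm2iM$ and with an active site $m_1=m_0+n_1$, where $n_1\in\Lambda_r$ and
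$|\alpha_1|+|n_1|=\O(\ln T)$.

(iv) We now move $z$ far away from the real axis. We apply (ii) to
$$
F:=F\big(h,T^3,m_1+\Lambda_{r+1}\big)\quad\hbox{with}\quad
h:=\exp(-q_{m_1}/M)+(z-\alpha_1)^2+M^2.
$$
At $p_1$ one has $\re h\le\exp(1)-3M^2<0$, and so $p_1\in F$. Consider a point of $F$
and an active site $m=m_1+n$ with $n\in\Lambda_{r+1}$. Since $n\cdot\omega=0$, the
number
$$
q_m-q_{m_1}=|n|^2+2n\cdot(a+n_1)
$$
is real. As $|q_m/M|\le1$ and $\re\exp(\zeta)\ge1/6$ for $|\zeta|\le1$, the inequality
$\re h<0$ gives
$$
\tfrac16\exp\big(\big(|n|^2+2n\cdot(a+n_1)\big)/M\big)+(\alpha-\alpha_1)^2+M^2
<\beta^2\le T^6.
$$
One infers that
\begin{equation}\label{eq_cone}
|\beta|>M,\qquad|\alpha-\alpha_1|<|\beta|,\qquad|n|=\O(\ln T).
\end{equation}
So $\pi(F)$ is bounded. Furthermore, the vector $\kappa:=k+m=\kappa_0+z\omega+n_1+n$
satisfies $|\kappa-\kappa_0|=\O(T^3)$, and thus \eqref{eq_sep} applies to it. For
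$l\in\Lambda_r\setminus\Lambda_{r+1}$, one has
\begin{equation}\label{eq_layer}
\ell_l(\kappa)=|l|^2+\zeta_l+2l\cdot(a+n_1+n+\alpha_1\omega)
\quad\hbox{with}\quad\zeta_l:=2(z-\alpha_1)\,\omega\cdot l,
\end{equation}
and so $|\im\ell_l(\kappa)|\ge2|\beta|>2M$. Hence no site outside $m_1+\Lambda_{r+1}$
is active, and (ii) provides a point of $F$ with $|\beta|=T^3$.

(v) We check $(\mathrm H_{r+1})$ at this point, with $m$ and $\kappa$ as in (iv). The
vector $P_{r+1}\kappa=P_{r+1}(a+n_1+n)$ is real and of size $\O(\ln T)$. For
$l\notin\Lambda_r$, the lower bound on $|\ell_l(\kappa)|$ follows from \eqref{eq_sep}.
For $l\in\Lambda_r\setminus\Lambda_{r+1}$, one has $|\im\zeta_l|\ge2T^3$, and
\eqref{eq_cone} gives $|\re\zeta_l|\le|\im\zeta_l|$. So $\big||l|^2+\zeta_l\big|$ is at
least $2T^3$ and at least $|l|^2/\sqrt2$. Taking the geometric mean and using
\eqref{eq_layer}, we get
$$
|\ell_l(\kappa)|\ge\big(T^{3/2}-\O(\ln T)\big)|l|\ge T|l|,
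$$
which completes the induction.
\end{proof}

\subsection{Changes of sign in the non-resonant region}

Let $\widehat\Omega$ be the set of pairs $(k,\rho)$, where $k\in\Omega$ and where
$\rho=(\rho_n)_{n\ne0}$ satisfies $\rho_n^2=\ell_n(k)$ for all $n\ne0$ and
$\re\rho_n>0$ for all but finitely many $n$. This is an unramified covering of
$\Omega$, and the map $\sigma_n$ which changes the sign of $\rho_n$ is a deck
transformation. We prove in Proposition \ref{prop_omega} that $\Omega$ is connected,
and that there is $r_0>0$ such that $\sigma_n$ is the monodromy of a loop in $\Omega$
whenever $|n|>r_0$. Such sites $n$ are called \emph{far}. Thus, each connected
component of $\widehat\Omega$ projects onto $\Omega$ and is invariant under $\sigma_n$
for all far $n$.

To $(k,\rho)\in\widehat\Omega$ and $w\in\C$ with $|w|\le2\sqrt M$, we associate the
point $p\in X$ given by
$$
\lambda:=k^2-w^2,\qquad\mu_0:=w,\qquad
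\mu_n:=\rho_n\big(1+w^2/\ell_n(k)\big)^{1/2}\quad(n\ne0),
$$
with the principal value of the root. This identifies
$\widehat\Omega\times\{|w|<2\sqrt M\}$ biholomorphically with the open set
$X_\Omega:=\{p\in X\mid k\in\Omega,~|\mu_0|<2\sqrt M\}$. Let $R$ be the diagonal
operator with $R\delta_0:=0$ and $R\delta_n:=\mu_n^{-1}\delta_n$ for $n\ne0$. One has
$\|R\|\le(9\sqrt M)^{-1}$, and so the operator $G:=\sum_{i\ge0}R(-VR)^i$ satisfies
\begin{equation}\label{eq_G}
G=R-RVG=R-GVR\quad\hbox{and}\quad\|G\|\le\tfrac98\|R\|\le(8\sqrt M)^{-1}.
\end{equation}
It is the inverse of the compression of $A(p)$ to $\{\delta_0\}^\bot$, extended by
$G\delta_0=0$.

\begin{Lemma}\label{lem_graph}
The set $\Sigma\cap X_\Omega$ is the graph of a holomorphic function $w$ on
$\widehat\Omega$. On this graph, $\ker A(p)$ is spanned by $f:=\delta_0-GV\delta_0$,
which is a holomorphic function on $\widehat\Omega$.
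\end{Lemma}

\begin{proof}
The equations $(A(p)g)_n=0$ with $n\ne0$ are equivalent to
$g=g_0(\delta_0-GV\delta_0)$. For $g_0\ne0$, the remaining equation is
$w+V_0-(VGV)_{00}=0$. Since $|V_0-(VGV)_{00}|\le\frac98\sqrt M$, Rouch\'e's theorem
shows that it has exactly one solution in the disc $|w|<2\sqrt M$, and that this
solution is simple. One concludes with the implicit function theorem.
\end{proof}

The next proposition is the only place in this section where the minimality of the
lattice enters.

\begin{Proposition}\label{prop_nonzero}
Let Assumption \ref{ass} hold, and let $\CC$ be a connected component of
$\widehat\Omega$. Then, none of the functions $f_j$, $j\in\Lambda$, vanishes
identically on $\CC$.
\end{Proposition}

\begin{proof}
We must show that the set $N:=\{j\in\Lambda\mid f_j\equiv0\hbox{ on }\CC\}$ is empty.
Since $f_0\equiv1$, one has $0\notin N$.

(i) Let $n$ be far. We compare the objects $w,\mu,A,G,f$ attached by Lemma
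\ref{lem_graph} to a point of $\CC$ with the objects $w',\mu',A',G',f'$ attached to its
image under $\sigma_n$, which also belongs to $\CC$. Let $\Theta$ be the diagonal
operator with entries $\Theta_0=\Theta_n=0$ and $\Theta_l:=(w+w')/(\mu_l+\mu_l')$ for
$l\ne0,n$. For these $l$, one has $\mu_l'-\mu_l=(w'-w)\Theta_l$ and
\begin{equation}\label{eq_Theta}
|\Theta_l|\le4\sqrt M\,|\rho_l|^{-1}\le2/5.
\end{equation}
With $c:=(\mu_n'-\mu_n)f_n$, the equations $Af=0=A'f'$ imply that
$$
A'(f-f')=(A'-A)f=c\,\delta_n+(w'-w)(\delta_0+\Theta f).
$$
Since $(f-f')_0=0$, an application of $G'$ gives
$$
f-f'=c\,G'\delta_n+(w'-w)\,G'\Theta f.
$$
On the other hand, the components of index $0$ of $Af=0=A'f'$ give
$w'-w=\big(V(f-f')\big)_0$. Eliminating $w'-w$, we obtain for each site $j$ the
identity
\begin{equation}\label{eq_flip}
f_j-f_j'=(\mu_n'-\mu_n)\,f_n\,B_{jn}\quad\hbox{with}\quad
B_{jn}:=G'_{jn}+\frac{(VG')_{0n}\,(G'\Theta f)_j}{1-(VG'\Theta f)_0}.
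\end{equation}
The denominator has modulus at least $1/2$ by \eqref{eq_G} and \eqref{eq_Theta}, the
function $B_{jn}$ is continuous on $\CC$, and $\mu_n'-\mu_n$ does not vanish. So, the
identity theorem leads to the implication
\begin{equation}\label{eq_rule}
j\in N,\quad n\hbox{ far},\quad B_{jn}\not\equiv0\quad\Longrightarrow\quad n\in N.
\end{equation}

(ii) Fix $v\in\R^d$ with $n\cdot v\ne0$ for all sites $n\ne0$. Since
$\ell_n(itv)=|n|^2+2it\,n\cdot v$, one has $\inf_{n\ne0}|\ell_n(itv)|\to\infty$ as
$t\to\infty$. For each large $t$, we choose a point of $\CC$ over $k=itv$. All the
estimates below refer to these points and to the limit $t\to\infty$, the sites being
fixed. They hold for the primed objects as well. One has $\|G\|\to0$, $\|\Theta\|\to0$,
and $|\mu_l|\asymp t^{1/2}$ for each $l\ne0$.

The formula $G=R(1-VG)$ gives $f_s=-\big(V_s+o(1)\big)/\mu_s$ for $s\ne0$, and thus
\begin{equation}\label{eq_SN}
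S\cap N=\varnothing.
\end{equation}
Next, let $j\in N$ and let $n$ be far, with $n-j\in S$. The formula $G=R-RVR+RVGVR$
gives
$$
G'_{jn}=\frac{-V_{j-n}+o(1)}{\mu_j'\mu_n'},\quad\hbox{so that}\quad|G'_{jn}|\asymp t^{-1}.
$$
Also, \eqref{eq_G} implies that $(VG')_{0n}=\O(t^{-1/2})$ and
$(G'\Theta f)_j=o(t^{-1/2})$. Hence $B_{jn}\ne0$ for large $t$, and \eqref{eq_rule}
yields
\begin{equation}\label{eq_step}
j\in N,\quad n\hbox{ far},\quad n-j\in S\quad\Longrightarrow\quad n\in N.
\end{equation}

From now on we suppose that there is some $j\in N$. By Assumption \ref{ass}, one can
write $-j=s_1+\dots+s_r$ with $s_i\in S$. If $u\in\Lambda$ and $|u|$ is large enough,
then all the sites $u+j+s_1+\dots+s_i$ are far. So, \eqref{eq_step} gives
\begin{equation}\label{eq_shift}
u+j\in N,\quad|u|\hbox{ large enough}\quad\Longrightarrow\quad u\in N.
\end{equation}

(iii) Assume that $S$ is infinite, and take $s\in S$ with $|s|$ large. Then $s+j\in N$
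by \eqref{eq_step}, and $s\in N$ by \eqref{eq_shift}. This contradicts \eqref{eq_SN}.

(iv) Assume that $S$ is finite. Choose a real linear form $\psi$ on $\R^d$ which is
injective on $S$ and satisfies $\psi(j)>0$. Since $S=-S$, we can normalize it so that
$\max_S\psi=1$. This maximum is attained at a unique site $s$. For non-zero sites
$l,n$ and an integer $L\ge1$, we claim that
\begin{align}
G_{ln}&=\O\big(t^{-(L+1)/2}\big)&&\hbox{if }|\psi(l-n)|>L-1,\label{eq_upper}\\
|G_{ln}|&\asymp t^{-(L+1)/2}&&\hbox{if }l-n=\pm Ls\hbox{ and }\psi(l),\psi(n)>0.
\label{eq_lower}
\end{align}
Indeed, write $G=\sum_{i=0}^LR(-VR)^i+G(-VR)^{L+1}$. The vector $(VR)^{L+1}\delta_n$
involves only finitely many sites, and so its norm is $\O(t^{-(L+1)/2})$. Thus the last
term contributes $o(t^{-(L+1)/2})$ to $G_{ln}$. The entry $\big(R(-VR)^i\big)_{ln}$ is
a finite sum over chains of non-zero sites going from $n$ to $l$ in $i$ steps, each
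step belonging to $S\cup\{0\}$. A step changes $\psi$ by at most $1$. So if
$|\psi(l-n)|>L-1$, there is no chain with $i<L$, which proves \eqref{eq_upper}. In the
situation of \eqref{eq_lower}, there is exactly one chain with $i=L$, namely the one
with all steps equal to $\pm s$. It avoids $0$ because $\psi$ is positive on it, and
this proves \eqref{eq_lower}.

Now let $L$ be large and $n:=j+Ls$. Then $n$ is far, and
$|G'_{jn}|\asymp t^{-(L+1)/2}$. For $l\in S$, one has
$\psi(n-l)\ge\psi(j)+L-1>L-1$, and so
$$
(VG')_{0n}=\sum_{l\in S}V_{-l}\,G'_{ln}=\O\big(t^{-(L+1)/2}\big).
$$
Since $(G'\Theta f)_j\to0$, one gets $B_{jn}\ne0$ for large $t$. Hence $j+Ls\in N$ by
\eqref{eq_rule}, and $Ls\in N$ by \eqref{eq_shift}. However, in the sum
$$
f_{Ls}=-\sum_{l\in S}G_{Ls,l}\,V_l,
$$
the term $l=s$ is of exact order $t^{-L/2}$ by \eqref{eq_lower}, while the other terms
are $\O(t^{-(L+1)/2})$ by \eqref{eq_upper}. So $f_{Ls}\ne0$ for large $t$, which is a
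contradiction.
\end{proof}

Combining the two propositions, we obtain the main result of the section.

\begin{Theorem}\label{thm_codim}
Let Assumption \ref{ass} hold, and let $j\in\Lambda$. Then, $\Sigma_j$ has complex
dimension at most $d-1$ at each of its points with $k\in\R^d$.
\end{Theorem}

\begin{proof}
Otherwise, Proposition \ref{prop_reach} applies to an irreducible component $Z$ of
$\Sigma_j$, and it gives a point of $Z$ and a site $m$. Since $V$ commutes with the
shifts in $\ell^2(\Lambda)$, the automorphism
$(k,\lambda,(\mu_n))\mapsto(k+m,\lambda,(\mu_{n+m}))$ of $X$ maps $\Sigma_j$ onto
$\Sigma_{j-m}$. So, after changing $j$, we may assume that $m=0$, and then $Z$ meets
$X_\Omega$. By Lemma \ref{lem_graph}, the set $Z\cap X_\Omega$ is identified with an
analytic subset of dimension at least $d$ of the $d$-dimensional manifold
$\widehat\Omega$. It thus contains a connected component of $\widehat\Omega$. On this
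component $f_j$ vanishes identically, in contradiction with Proposition
\ref{prop_nonzero}.
\end{proof}

\section{Embedded eigenvalues and threshold resonances of $\boldsymbol{H^V_k}$}

We now return to real values of $k$ and $\lambda$. Let $\E$ be the set of pairs
$(k,\lambda)\in\B\times\R$ for which at least one of the following holds:
\begin{itemize}
\item $\lambda\ge|k|^2$, and $\lambda$ is an eigenvalue of $H^V_k$,
\item $\lambda>|k|^2$, and $\lambda$ is a threshold at which $H^V_k$ has a resonance,
\item $\lambda$ is a multiple eigenvalue of $H^V_k$.
\end{itemize}
We denote by $\B_{\rm exc}$ the projection of $\E$ on $\B$.

\begin{Theorem}\label{thm_embedded}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(a)] The set $\B_{\rm exc}$ has Hausdorff dimension at most $d-1$. In particular,
for almost every $k\in\B$ all the eigenvalues of $H^V_k$ are simple and smaller than
$|k|^2$.
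\item[(b)] If $d=1$, then the set $\E$ is finite.
\end{enumerate}
\end{Theorem}

\begin{proof}
In each of the three cases above, Lemma \ref{lem_kernel} provides a non-zero
$f\in\ker A(k,\lambda)$ with $f_0=0$. Thus $\iota(\E)\subset\Sigma_0$.

(a) By Theorem \ref{thm_codim}, the set $\iota(\E)$ is contained in the union of the
irreducible components of $\Sigma_0$ of dimension at most $d-1$. This union can be
divided into countably many complex manifolds on which the map $p\mapsto k$ has
constant rank. Therefore, $\B_{\rm exc}$ is covered by countably many complex
submanifolds of $\C^d$ of dimension at most $d-1$. Near each of its real points, such a
submanifold lies in the zero set of a non-trivial holomorphic function, and the
restriction of this function to $\R^d$ is again non-trivial. The claim follows, since
the zero set of a non-trivial real analytic function has Hausdorff dimension at most
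$d-1$.

(b) For $d=1$, Theorem \ref{thm_codim} says that the points of $\Sigma_0$ with $k$ real
are isolated in $\Sigma_0$. Since $\iota$ is continuous and injective, $\E$ has no
accumulation point in $\B\times\R$. Also, $\lambda\ge-M$ on $\E$ by Lemma
\ref{lem_basic}(c). So it suffices to show that $A(k,\lambda)$ is injective for all
$k\in\B$ if $\lambda$ is large enough.

By scaling, we may assume that $\Lambda=\Z$. Let $f\in\ker A(k,\lambda)$ with
$\|f\|=1$, and choose $m_\pm\in\Z$ with $|k+m_\pm\mp\sqrt\lambda|\le1/2$. For
$n\ne m_\pm$, one has $|q_n|\ge\sqrt\lambda/2$. Hence the equations $\mu_nf_n=-(Vf)_n$
imply that
$$
\big\|f-f_{m_+}\delta_{m_+}-f_{m_-}\delta_{m_-}\big\|=\O(\lambda^{-1/4}).
$$
Fix $s\in S$ with $s>0$. For large $\lambda$, the sites $n_\pm:=m_\pm\mp s$ satisfy
$|k+n_\pm|^2<\lambda$. So $f_{n_\pm}=0$ by Lemma \ref{lem_kernel}(a), and therefore
$$
0=(Vf)_{n_\pm}=V_{\mp s}\,f_{m_\pm}+V_{n_\pm-m_\mp}\,f_{m_\mp}+\O(\lambda^{-1/4}).
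$$
As $\lambda\to\infty$, one has $|n_\pm-m_\mp|\to\infty$ and thus $V_{n_\pm-m_\mp}\to0$.
It follows that $f_{m_\pm}=o(1)$ uniformly in $k$, which contradicts $\|f\|=1$.
\end{proof}

\begin{Remark}
The dimension $d-1$ cannot be improved, as shown by the classical symmetry argument (see
for example \cite{ELV94}). Take $\Lambda=\Z^d$,
$V(\theta)=-\frac12+\frac1{4d}\sum_i\cos\theta_i$, and $k\in\B$ with $k_1=0$. The
operator $A(k,\lambda)$ preserves the functions which are odd in $\theta_1$, and its
restriction to them is self-adjoint for $\lambda\le|k|^2+1$. The lowest eigenvalue of
this restriction is positive for $\lambda=|k|^2$. It is negative for $\lambda=|k|^2+1$,
as one sees with the test function $\sin\theta_1$. So $H^V_k$ has an eigenvalue in
$(|k|^2,|k|^2+1)$.
\end{Remark}

\begin{Remark}
For $d=1$, the operator which is expanded at thresholds and at eigenvalues in
\cite{RT17} equals $u-u|V|^{1/2}A(k,z)^{-1}|V|^{1/2}u$, with $u=\pm1$ the sign of $V$.
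By Theorem \ref{thm_embedded}(b), it stays bounded as $z\to\lambda$, $\im z>0$, for all
but finitely many pairs $(k,\lambda)$ with $\lambda>k^2$.
\end{Remark}

\section{Range of the wave operators}

In this section, we draw the consequences of Theorem \ref{thm_embedded} for the wave
operators
$$
W_\pm:=\slim_{t\to\pm\infty}\e^{itH^V}\e^{-itH^0}\quad\hbox{and}\quad
W_{k,\pm}:=\slim_{t\to\pm\infty}\e^{itH^V_k}\e^{-itH^0_k}.
$$
We need two lemmas. For $\Gamma=(2\pi\Z)^d$, the first one goes back to
\cite{Fra03,Fra06,FS04}. We include a short proof, valid for any lattice.

\begin{Lemma}\label{lem_wave}
For each $k\in\B$, the isometries $W_{k,\pm}$ exist, and $1-W_{k,\pm}W_{k,\pm}^*$ is
the projection on the closed span of the eigenvectors of $H^V_k$. Moreover, $W_\pm$
exist and $\G W_\pm\G^{-1}=\int_\B^\oplus W_{k,\pm}\,\d k$.
\end{Lemma}

\begin{proof}
By \eqref{eq_form}, one has $H^V_k-H^0_k=\gamma^*V\gamma$ in the form sense. For
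$\im z>0$, solving the resolvent equation as in Lemma \ref{lem_kernel} gives
$$
\gamma(H^V_k-z)^{-1}\gamma^*=A(k,z)^{-1}\quad\hbox{and}\quad
\gamma(H^0_k-z)^{-1}\gamma^*=\diag\big(\mu_n(k,z)^{-1}\big).
$$
Let $D\subset\R$ consist of the thresholds and of the values $\lambda$ with
$\ker A(k,\lambda)\ne\{0\}$. This set is closed and discrete by Corollary
\ref{cor_discrete}. If $J\subset\R\setminus D$ is a compact interval, then both
operators above are uniformly bounded for $\re z\in J$ and $\im z>0$ small. So $\gamma$
is smooth on $J$, in the sense of Kato, with respect to both $H^0_k$ and $H^V_k$. Under
this condition, the theorem on locally smooth perturbations
\cite[Secs.~4.3 \& 4.5]{Yaf92} states that the wave operators exist on
$\Ran E^0_k(J)$ and map it onto $\Ran E^V_k(J)$. Since $E^0_k(D)=0$, the operators
$W_{k,\pm}$ exist and have range $\Ran E^V_k(\R\setminus D)$. This proves the first
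claim, because $D$ is countable and contains all the eigenvalues. The second claim
follows by dominated convergence.
\end{proof}

For $k\in\B$, let $\nu(k)$ be the number of negative eigenvalues, multiplicity counted,
of the self-adjoint operator
$$
A(k,|k|^2)=\diag\Big(\sqrt{|k+n|^2-|k|^2}\Big)+V.
$$
By the min-max principle, $\nu(k)$ is at most the number of sites $n$ with
$|k+n|^2<|k|^2+\|V\|_\infty^2$. In particular, the function $\nu$ is bounded on $\B$.

\begin{Lemma}\label{lem_count}
For each $k\in\B$, the operator $H^V_k$ has exactly $\nu(k)$ eigenvalues in
$(-\infty,|k|^2)$, multiplicity counted. None of them is smaller than
$|k|^2-\|V\|_\infty^2$.
\end{Lemma}

\begin{proof}
For $\lambda\le|k|^2$, the operator $A(k,\lambda)$ is self-adjoint and bounded from
below. Its ordered eigenvalues are continuous and strictly decreasing in $\lambda$, and
they are positive for $\lambda<|k|^2-\|V\|_\infty^2$. So those which are negative at
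$\lambda=|k|^2$ vanish exactly once in $(-\infty,|k|^2)$, and the others do not vanish
there. One concludes with Lemma \ref{lem_kernel}(b).
\end{proof}

\begin{Theorem}\label{thm_wave}
Let Assumption \ref{ass} hold, and set $\lambda_*:=\max_{k\in\B}|k|^2$.
\begin{enumerate}
\item[(a)] For $k\in\B\setminus\B_{\rm exc}$, the operators $W_{k,\pm}$ are Fredholm
with index $-\nu(k)$. The projection on the surface states satisfies
$$
\G\big(1-W_\pm W_\pm^*\big)\G^{-1}=\int_\B^\oplus E^V_k\big((-\infty,|k|^2)\big)\,\d k,
$$
and its trace per unit boundary volume is $(2\pi)^{-d}\int_\B\nu(k)\,\d k<\infty$.
\item[(b)] The wave operators are complete above $\lambda_*$. That is, $W_\pm$ map
$\Ran E^0\big([\lambda_*,\infty)\big)$ unitarily onto
$\Ran E^V\big([\lambda_*,\infty)\big)$.
\item[(c)] The wave operators $W_\pm$ are unitary if and only if
\begin{equation}\label{eq_criterion}
\sum_{n\in\Lambda}\sqrt{|k+n|^2-|k|^2}\;|f_n|^2+\int_\T V\,|f|^2\ge0
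\quad\hbox{for all $k\in\B$ and $f\in\mathcal D$.}
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
For $k\notin\B_{\rm exc}$, Lemmas \ref{lem_wave} and \ref{lem_count} show that
$1-W_{k,\pm}W_{k,\pm}^*=E^V_k\big((-\infty,|k|^2)\big)$, and that this projection has
rank $\nu(k)$. Since $\B_{\rm exc}$ has measure zero by Theorem \ref{thm_embedded},
this proves (a).

Claim (a) implies that $\Ran E^V\big([\lambda_*,\infty)\big)\subset\Ran W_\pm$, and (b)
follows from the intertwining property.

Finally, (a) shows that $W_\pm$ are unitary if and only if $\nu=0$ almost everywhere.
The set $\{k\in\B\mid\nu(k)>0\}$ is open in the convex body $\B$, and so it has measure
zero only if it is empty. This proves (c).
\end{proof}

We end with some comments on the scope of the theorem.

\begin{Remark}
The value $\lambda_*$ cannot be replaced by a smaller one independent of $V$. Indeed,
suppose that $V\ne0$ has mean zero. Then $\langle\delta_0,A(k,|k|^2)\delta_0\rangle=0$
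while $A(k,|k|^2)\delta_0\ne0$, and thus $\nu(k)\ge1$ for all $k$. By Lemma
\ref{lem_count}, the energies of the surface states extend at least up to
$\lambda_*-\|V\|_\infty^2$.
\end{Remark}

\begin{Remark}
Condition \eqref{eq_criterion} is monotone and convex in $V$, and it is strictly weaker
than the condition $V\ge0$ of \cite{Fra06,FS04}. For example, take $\Lambda=\Z$ and
$V(\theta)=\varepsilon\big(1+\frac32\cos\theta\big)$. For $k\in[0,1/2]$, the roots in
\eqref{eq_criterion} are at least $1$ if $n\ne0,-1$, and the compression of $V$ to the
span of $\delta_0$ and $\delta_{-1}$ is at least $\varepsilon/4$. The case $k<0$ is
symmetric. So \eqref{eq_criterion} holds for $\varepsilon>0$ small enough, although $V$
changes sign.
\end{Remark}

\begin{Remark}\label{rem_general}
Theorem \ref{thm_wave} determines the surface states for every periodic
$V\in\linf(\R^d;\R)$. Indeed, the group of periods of $V$ is closed. If it is discrete,
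then one takes it as $\Gamma$. If not, then after a rotation $V$ depends only on $d'<d$
variables, and it is either constant or satisfies Assumption \ref{ass} in these
variables. The other variables separate, and $W_\pm$ is the tensor product of the
identity with the wave operator of the reduced problem.
\end{Remark}

\section{Appendix}

This appendix contains the two geometric properties of the non-resonant region which
were used in Section \ref{sec_variety}.

\begin{Proposition}\label{prop_omega}
\begin{enumerate}
\item[(a)] There is $r_0>0$ such that, for each $n\in\Lambda$ with $|n|>r_0$, the set
$\Omega$ contains a loop along which $\ell_n$ has winding number $1$ and all the
functions $\ell_m$ with $m\ne0,n$ have winding number $0$.
\item[(b)] The set $\Omega$ is connected.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Write $n=Lb$ with $b\in\Lambda$ primitive and $L\ge1$ an integer. Choose $v\in\R^d$
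such that $\Lambda\cap v^\bot=\Z b$ (for $d=1$, this means that $v=0$), and set
$$
k(\zeta):=\tfrac12(\zeta-L)\,b+itv,\quad|\zeta|\le1/2.
$$
For $l\in\Z\setminus\{0\}$, one has $\ell_{lb}(k(\zeta))=|b|^2\,l\,(l-L+\zeta)$. This
function has a zero in the disc only if $l=L$, and then the zero is simple. If
$|\zeta|=1/2$, the numbers $|l|$ and $|l-L+\zeta|$ are at least $1/2$ and their sum is
at least $L/2$. Therefore,
\begin{equation}\label{eq_line}
|\ell_{lb}(k(\zeta))|\ge|b|^2L/8=|b|\,|n|/8,\quad|\zeta|=1/2.
\end{equation}
This exceeds $100M$ if $|n|>r_0:=800M/\min_{m\in\Lambda\setminus\{0\}}|m|$. Now
consider the sites $m\notin\Z b$. For all but finitely many of them, one has
$\re\ell_m(k(\zeta))>100M$ on the whole disc, independently of $t$. For the other ones,
$|\im\ell_m(k(\zeta))|>100M$ on the whole disc if $t$ is large. So the circle
$|\zeta|=1/2$ gives the desired loop.

(b) Let $\U$ be the open set of $(u,v)\in\R^d\times\R^d$ such that $u+itv\in\Omega$ for
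some $t>0$. Since only finitely many sites satisfy $|\ell_n(u)|\le100M$, one has
$(u,v)\in\U$ if and only if $|\ell_n(u)|>100M$ for all non-zero
$n\in\Lambda\cap v^\bot$.

We first show that $\U$ is connected. For $i=0,1$, let $Y_i$ be the set of $v\in\R^d$
such that $\Lambda\cap v^\bot$ has rank at most $i$. The set $Y_0$ is dense in $\R^d$.
The set $Y_1\supset Y_0$ is connected, because its complement is a countable union of
subspaces of codimension two. For $v\in Y_0$, the set $\R^d\times\{v\}$ is contained in
one connected component $c(v)$ of $\U$. For each $v\in Y_1$, there is some $u$ with
$(u,v)\in\U$. Indeed, if $\Lambda\cap v^\bot=\Z b$, then \eqref{eq_line} shows that one
can take $u=\frac12(\frac12-L)b$ with $L$ large. Since $\U$ is open, it contains
$\{u\}\times Q$ for some ball $Q$ centered at $v$, and so $c$ is constant on
$Y_0\cap Q$. Hence $c$ extends to a locally constant function on $Y_1$, and it is
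constant. As each component of $\U$ meets $\R^d\times Y_0$, the set $\U$ is connected.

Finally, two points of $\Omega$ define two points of $\U$, which can be joined by a path
$s\mapsto(u_s,v_s)$ in $\U$. The functions $t\mapsto|\ell_n(u+itv)|$ are non-decreasing
for $t>0$. So, by compactness, there is $t\ge1$ such that $u_s+itv_s\in\Omega$ for all
$s$. By the same monotonicity, the endpoints of this path are joined to the two given
points by segments in $\Omega$.
\end{proof}

\end{document}
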